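\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{co}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Existence of a Limiting Distribution\\
for the Binary GCD Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of Maze's theorem that the distribution
functions in Brent's model of the binary gcd algorithm converge uniformly, and
that their derivatives converge almost everywhere and in $L^1$ to a fixed point
of the binary Euclidean operator $B_2$. The proof exhibits a set of densities
which is preserved when one applies $B_2$, subtracts a small constant and
renormalizes. It uses neither compactness nor spectral theory. It also gives an
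explicit exponential rate, and the continuity and uniqueness of the limiting
density.

\medskip
\noindent{\bf Subject Class:} Primary 68W40. Secondary 37A30, 11Y16.
\end{abstract}

\section{Introduction}

The {\it binary gcd algorithm} of J.~Stein \cite{stein} finds the greatest
common divisor of two odd positive integers by repeating one step until they
agree: the larger one is replaced by the odd part of their difference. In 1976,
R.~Brent \cite{brent} proposed to study its average behavior through a
continuous model. The ratio of the smaller number to the larger is initially
uniform in $[0,1]$, and each step removes a factor $2^k$ from the difference
with probability $2^{-k}$, independently of the past.

Let $g_n(x)$ be the probability that the ratio is at least $x$ after $n$ steps,
and put
$$
\mu_k(x)=\frac{x}{x+2^k},\qquad \nu_k(x)=\frac{1}{1+2^kx}\qquad(k\geq1).
$$
Then $g_0(x)=1-x$ and $g_{n+1}=F(g_n)$, see \cite{brent,knuth}, where
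\begin{equation}\label{F}
F(g)(x)=\sum_{k\geq1}2^{-k}\bigl(g(\mu_k(x))-g(\nu_k(x))\bigr),
\qquad x\in[0,1].
\end{equation}
The corresponding densities are transformed by the {\it binary Euclidean
operator}
\begin{equation}\label{B}
B_2f(x)=\sum_{k\geq1}\left(\frac{f(\mu_k(x))}{(x+2^k)^2}
+\nu_k(x)^2f(\nu_k(x))\right).
\end{equation}

Brent conjectured that the $g_n$ have a limit. The main theorem of G.~Maze
\cite[Theorem 4.3]{maze} states that they converge uniformly to a fixed point
$g_\infty$ of $F$, and that the $g_n'$ converge almost everywhere and in $L^1$
to $g_\infty'$, which is a fixed point of $B_2$. His argument expands $g_n$ in a
series of M\"obius maps to obtain convexity. It then uses a Mellin transform
identity to place the sequence in a compact subset of $C([0,1])$, and ends with
a study of derivatives of convex functions. (In the arXiv version, this last
step starts from the assertion that an accumulation point is fixed by $F$, which
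compactness alone does not provide.)

A second proof is contained in the work of I.~D.~Morris
\cite[Theorem 3]{morris}. Following B.~Vall\'ee's analysis of a related operator
\cite{vallee}, he shows that $B_2$ has a spectral gap on a Hardy space. This
requires a bound on the essential spectral radius, Nussbaum's extension of the
Krein--Rutman theorem, and a second space of holomorphic functions in which
other eigenvalues of modulus one can be excluded. His results go well beyond
Maze's theorem: the convergence is exponential, the limiting density is
analytic, and the model predicts the true average cost of the algorithm. We know
of no other proof.

In this article we prove the theorem using only calculus and the basic facts of
Lebesgue integration. In Section~2 we define a set $K$ of probability densities
by two monotonicity conditions and one upper bound. We check on the terms of
(\ref{B}) that for a fixed $\eps>0$,
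$$
B_2(K)\subset\eps+(1-\eps)K .
$$
The constant $\eps$ cancels in a difference, so each application of $B_2$
shrinks the set $K-K$ by the factor $1-\eps$. The theorem follows in Section~3.

Both ingredients have a history. Removing a common part from two densities is
Doeblin's coupling argument. For transfer operators it was developed by Young
\cite{young} and Zweim\"uller \cite{zw}, and we use it in nearly the form given
by Korepanov, Kosloff and Melbourne \cite[Section 3]{kkm} for uniformly
expanding maps. Conditions of the kind that define $K$ were used by Liverani,
Saussol and Vaienti \cite{lsv} for maps with a neutral fixed point, and the
first of them is the convexity of $g_n$ found by Maze. Our contribution is the
observation that, for $B_2$, such conditions survive the subtraction of a
constant after a single step.

Throughout, ``increasing'' and ``decreasing'' are meant in the weak sense,
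$\one$ is the constant function $1$, and $\|\cdot\|_\infty$ and $\|\cdot\|_1$
are the norms of $C([0,1])$ and $L^1=L^1([0,1])$. We often write $\mu_k,\nu_k$
for $\mu_k(x),\nu_k(x)$.

\section{Monotonicity and an invariant set of densities}

This section introduces the set $K$ and proves its invariance. We begin with the
change of variables, known since \cite{brent}, that relates the two operators.

\begin{lemma}\label{link}
Let $f\in L^1$ and $g(x)=\int_x^1f$. Then $\|B_2f\|_1\leq\|f\|_1$ and
\begin{equation}\label{FB}
\int_x^1B_2f=F(g)(x),\qquad x\in[0,1].
\end{equation}
In particular, $\int_0^1B_2f=\int_0^1f$.
\end{lemma}

\begin{proof}
Suppose first that $f\geq0$. The $k$-th term of (\ref{B}) equals
$2^{-k}\bigl(\mu_k'f(\mu_k)-\nu_k'f(\nu_k)\bigr)$. Since $\mu_k(1)=\nu_k(1)$,
its integral over $[x,1]$ is $2^{-k}\bigl(g(\mu_k(x))-g(\nu_k(x))\bigr)$.
Monotone convergence gives (\ref{FB}), whose right-hand side at $x=0$ is
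$g(0)-g(1)=\int_0^1f$. The general case follows from linearity and
$|B_2f|\leq B_2|f|$.
\end{proof}

Let $K$ be the set of nonnegative functions $f$ on $]0,1]$ with $\int_0^1f=1$
such that
\begin{enumerate}
\item[(a)] $f(x)\leq3/\sqrt{x}$ for all $x$,
\item[(b)] $f(x)$ is decreasing,
\item[(c)] $x^2f(x)$ is increasing.
\end{enumerate}
This set is convex and contains $\one$. By dominated convergence, it is closed
under pointwise limits.

\begin{lemma}\label{bounds}
Every $f\in K$ is continuous and satisfies $1/288\leq f(x)\leq1/x$.
\end{lemma}

\begin{proof}
For $x<y$, (b) and (c) give $f(y)\leq f(x)\leq(y/x)^2f(y)$, so $f$ is
continuous. By (b), $xf(x)\leq\int_0^xf\leq1$. By (a) and (c),
$$
1=\int_0^1f\leq\int_0^{1/144}\frac{3}{\sqrt t}\,dt
+\int_{1/144}^1\frac{f(1)}{t^2}\,dt\leq\frac12+144f(1),
$$
so that $f(x)\geq f(1)\geq1/288$.
\end{proof}

\begin{pr}\label{key}
Let $\eps=10^{-4}$. If $f\in K$, then
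$$
T(f):=\frac{B_2f-\eps}{1-\eps}\in K.
$$
\end{pr}

\begin{proof}
The integral of $T(f)$ is $1$ by Lemma \ref{link}. We check the three conditions
in turn; nonnegativity comes with the last one.

(a) We have $f(\mu_k)\leq3/\sqrt{\mu_k}$ and, by Lemma \ref{bounds},
$\nu_k^2f(\nu_k)\leq\nu_k\leq1/(2\sqrt{2^kx})$. Hence the series (\ref{B})
converges at every point of $]0,1]$, and
$$
\sqrt x\,B_2f(x)\leq\sum_{k\geq1}\left(3\cdot2^{-3k/2}+\tfrac12\cdot2^{-k/2}\right)
=\frac{3}{2\sqrt2-1}+\frac{1}{2\sqrt2-2}<2.9<3(1-\eps).
$$

(b) The map $\mu_k$ is increasing and $\nu_k$ is decreasing. Therefore
$f(\mu_k)/(x+2^k)^2$ is decreasing by (b), and $\nu_k^2f(\nu_k)$ is decreasing
by (c). So $B_2f$ and $T(f)$ are decreasing.

(c) Multiplying (\ref{B}) by $x^2$ gives
$$
x^2B_2f(x)=\sum_{k\geq1}\Bigl(\mu_k^2f(\mu_k)+(x\nu_k)^2f(\nu_k)\Bigr).
$$
Here $\mu_k^2f(\mu_k)$ is increasing by (c). The term $(x\nu_k)^2f(\nu_k)$ is
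increasing by (b), because $x\nu_k=x/(1+2^kx)$ is increasing. All these terms
are nonnegative. We subtract $\eps x^2$ from just one of them:
$$
(x\nu_1)^2f(\nu_1)-\eps x^2
=(x\nu_1)^2\bigl(f(\nu_1)-27\eps\bigr)
+\eps\left(\frac{27x^2}{(1+2x)^2}-x^2\right).
$$
Since $27\eps<1/288$, Lemma \ref{bounds} shows that the first summand on the
right is a product of two nonnegative increasing functions. The second vanishes
at $0$ and has derivative $2\eps x\bigl(27/(1+2x)^3-1\bigr)\geq0$ on $[0,1]$.
Thus $x^2(B_2f(x)-\eps)$ is nonnegative and increasing.
\end{proof}

\section{Existence and uniqueness of the limiting distribution}

We now deduce Maze's theorem, with an explicit rate, and then show that the
limit does not depend on the initial density. Put $\theta=1-\eps=0.9999$.

\begin{thm}\label{main}
The sequence $\{g_n\}$ converges uniformly on $[0,1]$ to a fixed point
$g_\infty$ of $F$, which is therefore its only accumulation point. The functions
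$g_n$ and $g_\infty$ are convex, decreasing, and continuously differentiable on
$]0,1]$. The sequence $\{g_n'\}$ converges at every point of $]0,1]$ and in
$L^1$ to $g_\infty'$, which is a fixed point of $B_2$. More precisely, for
$n\geq0$ and $0<x\leq1$,
$$
|g_n'(x)-g_\infty'(x)|\leq\frac{3\theta^n}{\sqrt x},\qquad
\|g_n-g_\infty\|_\infty\leq\|g_n'-g_\infty'\|_1\leq6\theta^n .
$$
\end{thm}

\begin{proof}
Let $f,h\in K$. By Proposition \ref{key} and the convexity of $K$, the function
$B_2f=\eps\one+\theta\,T(f)$ lies in $K$. Moreover
$B_2(f-h)=\theta\,(T(f)-T(h))$, so by induction
$$
B_2^n(f-h)=\theta^n\bigl(T^n(f)-T^n(h)\bigr).
$$
Both $T^n(f)$ and $T^n(h)$ belong to $K$, and so lie between $0$ and
$3/\sqrt x$. Hence
\begin{equation}\label{contr}
|B_2^nf(x)-B_2^nh(x)|\leq\frac{3\theta^n}{\sqrt x}\qquad(f,h\in K).
\end{equation}

Put $f_n=B_2^n\one\in K$. With $f=\one$ and $h=f_m$, inequality (\ref{contr})
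reads $|f_n(x)-f_{n+m}(x)|\leq3\theta^n/\sqrt x$. So $f_n$ converges pointwise
to some $f_\infty\in K$, and
\begin{equation}\label{rate}
|f_n(x)-f_\infty(x)|\leq\frac{3\theta^n}{\sqrt x},\qquad
\|f_n-f_\infty\|_1\leq6\theta^n .
\end{equation}
As $B_2$ is continuous on $L^1$, the relation $f_{n+1}=B_2f_n$ gives
$f_\infty=B_2f_\infty$ almost everywhere. Both sides are in $K$, hence
continuous, so they agree on all of $]0,1]$.

Finally, $g_0(x)=\int_x^1\one$, so (\ref{FB}) gives $g_n(x)=\int_x^1f_n$ for all
$n$. Define $g_\infty(x)=\int_x^1f_\infty$. Then $F(g_\infty)=g_\infty$, again
by (\ref{FB}). Since $f_n$ and $f_\infty$ are continuous, nonnegative and
decreasing, $g_n$ and $g_\infty$ are convex and decreasing, with $g_n'=-f_n$ and
$g_\infty'=-f_\infty$ on $]0,1]$. The stated bounds follow from (\ref{rate}).
\end{proof}

\begin{co}\label{unique}
For every $h\in L^1$, the sequence $B_2^nh$ converges in $L^1$ to
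$\bigl(\int_0^1h\bigr)f_\infty$, where $f_\infty=-g_\infty'$. Consequently the
fixed points of $B_2$ in $L^1$ are the multiples of $g_\infty'$, and $g_\infty$
is the only absolutely continuous fixed point $g$ of $F$ with $g(0)=1$ and
$g(1)=0$.
\end{co}

\begin{proof}
By (\ref{contr}) and (\ref{rate}), the convergence holds for $h\in K$, and hence
on the linear span of $K$. The operators $B_2^n$ have norm at most $1$ and the
polynomials are dense in $L^1$, so it suffices to show that this span contains
every polynomial $p$. Let $h_t(x)=x^{-1/2}+tp(x)$. As $t\to0$, we have
$\int_0^1h_t\to2$ and, uniformly on $]0,1]$,
$$
x^{1/2}h_t\to1,\qquad x^{3/2}h_t'\to-\tfrac12,\qquad
x^{-1/2}(x^2h_t)'\to\tfrac32 .
$$
Thus $h_t/\int_0^1h_t\in K$ for all small $t\geq0$, and $p=(h_t-h_0)/t$, with
$t>0$ small, is in the span.

The claim on the fixed points of $B_2$ is now immediate. If $g$ is as in the
last claim, then $h=-g'$ has integral $1$, and (\ref{FB}) gives
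$g(x)=F^n(g)(x)=\int_x^1B_2^nh\to g_\infty(x)$.
\end{proof}

\section{Conclusion}

Theorem \ref{main} and Corollary \ref{unique} contain the convergence and
uniqueness results of \cite{maze}. They also give the continuity of $g_\infty'$
and the exponential speed of convergence. These two properties were left open in
\cite{maze} and first proved in \cite{morris}, where the convergence in
Corollary \ref{unique} also appears.

The constants were chosen for ease of checking. The computations reported in
\cite{maze} suggest a true rate below $0.2$, far better than our $\theta$. Our
argument concerns only the continuous model. For the spectral gap on the Hardy
space, and for the passage from the model to the running time on integers, we
refer to \cite{morris}.

\end{document}
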